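\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=80pt,bottom=85pt,left=85pt,right=85pt]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\di}{\mathsf d}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\lip}{\mathrm{lip}}
\newcommand{\Lipc}{\mathrm{Lip}_{\mathsf c}}
\newcommand{\sn}{\mathfrak s}
\newcommand{\cs}{\mathfrak c}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{\bf Cheng's eigenvalue comparison on metric measure spaces without localization}
\author{Claude}
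\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
De Luca, De Ponti, Mondino and Tomasiello proved Cheng's sharp upper bound for the first Dirichlet eigenvalue of balls in essentially non-branching $\CD^{\star}(K,N)$ spaces. We give a proof that uses neither localization nor eigenfunctions. One explicit change of test function reduces the bound to the Bishop--Gromov inequality for spheres. We then derive that inequality, with its sharp constants, from the definition of $\CD^{\star}(K,N)$ and the marriage theorem. The non-branching hypothesis turns out to be unnecessary for both results.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A lower bound on the Ricci curvature limits the rate at which spheres can grow, and hence limits the principal frequency of a ball. The sharp form of this principle is due to Cheng \cite{Cheng}: among balls of a given radius in complete $N$-dimensional manifolds with $\mathrm{Ric}\ge K$, the first Dirichlet eigenvalue is largest in the space form of curvature $K/(N-1)$.

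The curvature-dimension condition $\CD(K,N)$ of Sturm \cite{Sturm} and Lott--Villani \cite{LV}, and the weaker reduced condition $\CD^{\star}(K,N)$ of Bacher--Sturm \cite{BS}, make sense of this hypothesis in metric measure spaces. De Luca, De Ponti, Mondino and Tomasiello \cite[Thm.~1.1]{DDMT} established the following theorem under the additional assumption that the space is essentially non-branching. The purpose of this note is to give it an elementary proof, in which that assumption plays no role.

\begin{theorem}\label{th:cheng}
Let $K\in\R$ and $N\in(1,\infty)$. In every $\CD^{\star}(K,N)$ space $(X,\di,\mm)$, and for all $x_0\in X$ and $r_0>0$,
\[
\lambda_1^D(B(x_0,r_0))\le\lambda_{K,N,r_0},
\]
where $\lambda_{K,N,r_0}$ is the model eigenvalue \eqref{eq:model}.
\end{theorem}

The proof in \cite{DDMT} has three parts. The localization theorem of Cavalletti--Mondino \cite{CM17,CM20} disintegrates $\mm$ along the geodesics issuing from $x_0$. The first eigenfunction of the model is constructed, and its regularity, sign and monotonicity are established. Its differential equation is then integrated by parts on each geodesic. We use none of these steps. Our only geometric input is the Bishop--Gromov inequality for spheres, in which $h_{K,N}$ denotes the model density \eqref{eq:h}.

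\begin{theorem}\label{th:BG}
Let $(X,\di,\mm)$ be a $\CD^{\star}(K,N)$ space, $K\in\R$ and $N\in(1,\infty)$. Let $x_0\in X$ and $u:=\di(x_0,\cdot)$. There is a non-increasing function $g:(0,\infty)\to[0,\infty)$ such that
\[
u_\sharp\mm=g\,h_{K,N}\,\mathcal L^1\qquad\text{on }(0,\infty).
\]
\end{theorem}

Given \emph{any} competitor $v$ for the model problem, we use on $X$ the test function
\[
x\longmapsto\int_{u(x)}^{r_0}\frac{|v'(s)|}{\sqrt{g(s)}}\,\dd s .
\]
The factor $1/\sqrt g$ cancels $g$ in the energy, and the monotonicity of $g$ makes the $L^2$ norm at least that of $v$. Apart from a truncation of $v$, this is the entire deduction of Theorem~\ref{th:cheng}; see Section~\ref{sec:cheng}.

Theorem~\ref{th:BG} is due to Sturm \cite[Thm.~2.3]{Sturm} for $\CD(K,N)$ spaces and to Cavalletti--Sturm \cite{CS} for non-branching $\CD^{\star}(K,N)$ spaces. In the essentially non-branching case it is also contained in the localization theorem. A reader who accepts it as known may therefore stop after Section~\ref{sec:cheng}. So that no work is left inside a citation, we prove it in Section~\ref{sec:BG} from the definition of $\CD^{\star}(K,N)$. Besides basic measure theory, we quote only the properness of such spaces and Strassen's marriage theorem. Rajala \cite{Rajala} asked whether the sharp Bishop--Gromov inequality for $\CD^{\star}(K,N)$ requires non-branching. Section~\ref{sec:BG} shows that it does not; we know of no earlier proof of this.

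\medskip
We close by describing the nearest earlier work and what we owe to it. Radial test functions go back to Cheng. The idea that the growth of spheres alone should suffice is Krist\'aly's \cite{Kristaly}. He treats $K<0$ and integer $N$, under a density assumption at the centre, by analysing the hypergeometric eigenfunction of the model. Caputo--Nobili--Rossi \cite{CNR} extend the bound of \cite{DDMT} to integral curvature bounds and to the $p$-Laplacian, again through localization and the model eigenfunction. That one-dimensional Poincar\'e constants respond monotonically to monotone changes of the weight is a known principle, see \cite{RBI} and \cite[Lemma~3.1]{HM}, and we claim no novelty for it. In Section~\ref{sec:BG}, the idea of transporting thin shells radially and optimizing their relative thickness is taken from \cite{CS}. Passing from volume bounds to density bounds in branching spaces is an idea of Rajala \cite{Rajala}, who uses a minimization where we use the marriage theorem. The rigidity and stability theorems of \cite{DDMT} are not considered here.

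\section{Preliminaries}\label{sec:prel}

\subsection{Metric measure spaces}

Throughout, $(X,\di)$ is complete and separable, and $\mm$ is a Borel measure with full support which is finite on bounded sets. We write $B(x,r)$ and $\bar B(x,r)$ for open and closed balls. The slope of a Lipschitz function is $\lip(f)(x):=\limsup_{y\to x}|f(y)-f(x)|/\di(x,y)$, taken to be $0$ at isolated points.

For $\Omega\subset X$ open, $\Lipc(\Omega)$ is the space of Lipschitz functions with compact support in $\Omega$, and $W^{1,2}_0(\Omega)$ is its closure in $W^{1,2}(X,\di,\mm)$. The number $\lambda_1^D(\Omega)$ is the infimum of $\int|Df|^2\,\dd\mm\big/\int f^2\,\dd\mm$ over non-zero $f\in W^{1,2}_0(\Omega)$, where $|Df|$ is the minimal weak upper gradient \cite{AGS}. Since $|Df|\le\lip(f)$ almost everywhere,
\begin{equation}\label{eq:test}
\lambda_1^D(\Omega)\le\frac{\int\lip(f)^2\,\dd\mm}{\int f^2\,\dd\mm}\qquad\text{for all } f\in\Lipc(\Omega),\ f\not\equiv0 .
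\end{equation}
This is all we need from Sobolev calculus.

\subsection{Curvature dimension condition}

Let $\sn_k$ solve $\sn_k''+k\sn_k=0$ with $\sn_k(0)=0$ and $\sn_k'(0)=1$, and let $\cs_k:=\sn_k'$. For $t\in(0,1)$ put
\[
\sigma^{(t)}(\theta):=\frac{\sn_{K/N}(t\theta)}{\sn_{K/N}(\theta)},
\]
with the value $t$ at $\theta=0$ and the value $+\infty$ when $K\theta^2\ge N\pi^2$. Note that
\begin{equation}\label{eq:sigma}
\sigma^{(t)}(\theta)\ge t\,e^{-\sqrt{|K|}\,\theta},\qquad
\sigma^{(1/2)}(2\delta)=\frac1{2\cs_{K/N}(\delta)}\quad\text{if }4K\delta^2<N\pi^2 .
\end{equation}

The condition $\CD^{\star}(K,N)$ \cite{BS} is a family of inequalities indexed by $N'\ge N$, of which we use only the one with $N'=N$. It says that for any probability measures $\mu_0=\rho_0\mm$ and $\mu_1=\rho_1\mm$ with bounded support there is a probability measure $\eta$ on geodesics $\gamma:[0,1]\to X$ with the following properties. The law $q$ of $(\gamma_0,\gamma_1)$ is an optimal coupling of $\mu_0$ and $\mu_1$ for the cost $\di^2$, and for $t\in(0,1)$ the law $\mu_t=\rho_t\mm$ of $\gamma_t$ satisfies
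\[
\int\rho_t^{1-\frac1N}\,\dd\mm\ge\int\Big[\sigma^{(1-t)}(\di(x,y))\,\rho_0(x)^{-\frac1N}+\sigma^{(t)}(\di(x,y))\,\rho_1(y)^{-\frac1N}\Big]\dd q(x,y).
\]
If $\mu_0\le\mm/M_0$, $\mu_1\le\mm/M_1$, and $\mu_t$ is concentrated on a Borel set $Z$, H\"older's inequality turns this into
\begin{equation}\label{eq:CD}
\mm(Z)^{\frac1N}\ge\int\Big[\sigma^{(1-t)}(\di(x,y))\,M_0^{\frac1N}+\sigma^{(t)}(\di(x,y))\,M_1^{\frac1N}\Big]\dd q(x,y).
\end{equation}

A $\CD^{\star}(K,N)$ space is proper, i.e.\ its closed balls are compact \cite[Rem.~2.4(iv)]{BS}. We also recall the usual crude contraction estimate. If $A\subset\bar B(x_0,L)$ is compact and $A_t$ is the set of $t$-intermediate points between $x_0$ and points of $A$, then
\begin{equation}\label{eq:crude}
\mm(A_t)\ge t^Ne^{-N\sqrt{|K|}\,L}\,\mm(A).
\end{equation}
Indeed, if $\mm(A)>0$, apply \eqref{eq:CD} and \eqref{eq:sigma} to the normalized restrictions of $\mm$ to $\bar B(x_0,\eps)$ and to $A$, and drop the first summand. The compact sets of $t$-intermediate points between $\bar B(x_0,\eps)$ and $A$ decrease to $A_t$ as $\eps\downarrow0$.

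\subsection{One dimensional model spaces}

Set $D_{K,N}:=\pi\sqrt{(N-1)/K}$ if $K>0$, and $D_{K,N}:=+\infty$ otherwise. The model density is
\begin{equation}\label{eq:h}
h_{K,N}:=\sn_{K/(N-1)}^{N-1}\ \text{ on }[0,D_{K,N}),\qquad h_{K,N}:=0\ \text{ on }[D_{K,N},\infty).
\end{equation}
As in \cite{DDMT}, the model eigenvalue is
\begin{equation}\label{eq:model}
\lambda_{K,N,r_0}:=\inf_v\frac{\int_0^{r_0}(v')^2\,h_{K,N}\,\dd r}{\int_0^{r_0}v^2\,h_{K,N}\,\dd r},
\end{equation}
where $v$ ranges over the Lipschitz functions on $[0,\infty)$ that vanish on $[r_0,\infty)$ and give a non-zero denominator. We will not need to know whether the infimum is attained.

\subsection{The marriage theorem}

For $G\subset Y\times Y$ and $A\subset Y$, write $G^{-1}(A):=\{x:(x,y)\in G\text{ for some }y\in A\}$.

\begin{theorem}[{Strassen \cite[Thm.~11]{Strassen}}]\label{th:marriage}
Let $Y$ be a compact metric space and $G\subset Y\times Y$ a closed set. Let $\mu$ be a Borel probability measure and $\nu$ a finite Borel measure on $Y$, with $\mu(A)\le\nu(G^{-1}(A))$ for all compact $A\subset Y$. Then some probability measure concentrated on $G$ has first marginal at most $\nu$ and second marginal $\mu$.
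\end{theorem}

The theorem is usually stated for measures of equal mass. To obtain the version above, add to the second factor an isolated point of $\mu$-mass $\nu(Y)-1\ge0$, related to every point of $Y$.

\section{Proof of Cheng's eigenvalue theorem}\label{sec:cheng}

The one-dimensional part of the argument is a pointwise statement.

\begin{lemma}\label{lem:1d}
Let $g:(0,r_1]\to(0,\infty)$ be non-increasing, and let $v:[0,\infty)\to\R$ be Lipschitz and zero on $[r_1,\infty)$. Define
\[
V(r):=\int_r^{r_1}\frac{|v'(s)|}{\sqrt{g(s)}}\,\dd s\quad\text{for }r\le r_1,\qquad V(r):=0\quad\text{for }r>r_1 .
\]
Then $V$ is Lipschitz, and almost everywhere on $(0,r_1)$
\[
g\,(V')^2=(v')^2,\qquad g\,V^2\ge v^2 .
\]
\end{lemma}

\begin{proof}
The integrand is bounded because $g\ge g(r_1)>0$. This gives the Lipschitz property and the identity. Since $g(r)\ge g(s)$ for $r\le s$,
\[
\sqrt{g(r)}\,V(r)\ge\int_r^{r_1}|v'(s)|\,\dd s\ge|v(r)|.\qedhere
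\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cheng}]
Let $v$ be a competitor in \eqref{eq:model}. Replacing $v$ by $(|v|-\eps)^+$ does not increase the numerator, and the denominator converges to that of $v$ as $\eps\downarrow0$. So it is enough to consider $v$ vanishing on $[r_1,\infty)$ for some $r_1\in(0,r_0)$.

If $X=\bar B(x_0,r_1)$, then $1\in\Lipc(B(x_0,r_0))$ and $\lambda_1^D(B(x_0,r_0))=0$. Otherwise, take $u$ and $g$ from Theorem~\ref{th:BG}. The open set $\{u>r_1\}$ is non-empty, hence has positive measure, and so $g(r_1)>0$. Moreover $\mm(\{x_0\})=0$, by Theorem~\ref{th:BG} applied at any other centre.

Let $V$ be as in Lemma~\ref{lem:1d} and put $f:=V\circ u\in\Lipc(B(x_0,r_0))$. Since $u$ is $1$-Lipschitz, $\lip(f)(x)\le|V'(u(x))|$ whenever $V$ is differentiable at $u(x)$. This holds for $\mm$-a.e.\ $x$, because $u_\sharp\mm\ll\mathcal L^1$. Therefore
\begin{align*}
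\int\lip(f)^2\,\dd\mm&\le\int_0^{r_1}(V')^2g\,h_{K,N}\,\dd r=\int_0^{r_0}(v')^2h_{K,N}\,\dd r,\\
\int f^2\,\dd\mm&=\int_0^{r_1}V^2g\,h_{K,N}\,\dd r\ge\int_0^{r_0}v^2h_{K,N}\,\dd r .
\end{align*}
Apply \eqref{eq:test} and take the infimum over $v$.
\end{proof}

\begin{remark}
The proof covers all radii, including $r_0\ge D_{K,N}$. With $g^{1/p}$ in place of $\sqrt g$, it gives the same comparison for the Rayleigh quotients $\int\lip(f)^p\,\dd\mm\big/\int|f|^p\,\dd\mm$, for every $p\in[1,\infty)$.
\end{remark}

\section{Proof of the Bishop--Gromov inequality}\label{sec:BG}

We introduce the best constant $\beta(r,R)$ comparing spheres of radii $r$ and $R$. One application of \eqref{eq:CD} at $t=1/2$ gives a three-term inequality for $\beta$, and an induction turns it into the sharp bound.

Write $x\preceq y$ if $\di(x,y)=u(y)-u(x)$. This relation is closed, and it is transitive by the triangle inequality. Call a compact set $T$ \emph{star-shaped} if $x\preceq y\in T$ implies $x\in T$. Closed balls centred at $x_0$ are star-shaped, and so is
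\[
A^{\downarrow}:=\{x:x\preceq y\text{ for some }y\in A\}
\]
for every compact $A$. The letters $I,J$ denote non-empty bounded intervals of the form $[s,s')$ with $s>0$. We say that $I$ is \emph{$\eps$-close} to $r$ if $I\subset(r-\eps,r+\eps)$, and we put
\[
T_I:=T\cap u^{-1}(I),\qquad a_T(I):=\mm(T_I)/|I| .
\]

\begin{definition}
For $0<r<R$, let $\beta(r,R)\in[0,\infty]$ be the supremum of the numbers $b\ge0$ for which there is $\eps>0$ such that
\begin{equation}\label{eq:beta}
a_T(I)\ge b^{N-1}a_T(J)
\end{equation}
for all star-shaped $T$, all $I$ that are $\eps$-close to $r$, and all $J$ that are $\eps$-close to $R$.
\end{definition}

\begin{remark}\label{rem:cut}
In checking \eqref{eq:beta} we may require $|I|/|J|$ to lie in any prescribed non-empty open subset of $(0,\infty)$. Indeed, cut $I$ into $n$ equal parts and $J$ into $n'$ equal parts. Some parts $I'$ and $J'$ satisfy $a_T(I')\le a_T(I)$ and $a_T(J')\ge a_T(J)$, and the ratios $|I'|/|J'|=n'|I|/(n|J|)$ are dense in $(0,\infty)$.
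\end{remark}

\begin{lemma}\label{lem:basic}
For $0<r<s<R$,
\begin{equation}\label{eq:basic}
\beta(r,R)^{N-1}\ge\tfrac12(r/R)^Ne^{-N\sqrt{|K|}\,R}>0,\qquad \beta(r,R)\ge\beta(r,s)\,\beta(s,R).
\end{equation}
\end{lemma}

\begin{proof}
For the first inequality, assume $1<|I|/|J|<2$ and let $t:=\min I/\min J$, so that $t\bar J\subset I$. The compact set $A:=T\cap u^{-1}(\bar J)$ satisfies $A_t\subset T_I$. Hence \eqref{eq:crude} gives $a_T(I)\ge\frac12t^Ne^{-N\sqrt{|K|}(R+\eps)}a_T(J)$, and $t\to r/R$ as $\eps\downarrow0$. For the second, apply \eqref{eq:beta} twice, passing through an interval close to $s$.
\end{proof}

\begin{lemma}\label{lem:mid}
If $0<\delta<r$ and $4K\delta^2<N\pi^2$, then
\[
2\,\cs_{K/N}(\delta)^{\frac N{N-1}}\,\beta(r,r+\delta)\ge1+\beta(r-\delta,r+\delta).
\]
\end{lemma}

\begin{proof}
Fix $0<b<\beta(r-\delta,r+\delta)$. Take $0<\eps<\min\{b,\delta/2,(r-\delta)/3\}$ so small that \eqref{eq:beta} holds for intervals $3\eps$-close to $r-\delta$ and to $r+\delta$. Let $T$ be star-shaped, and let $I$ and $J$ be $\eps$-close to $r$ and to $r+\delta$. We bound $a_T(I)$ from below in terms of $a_T(J)$. We may assume that $M:=\mm(T_J)>0$ and, by Remark~\ref{rem:cut}, that
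\[
|I|/|J|=(1+\ell)/2\qquad\text{with }|\ell-b|<\eps .
\]
Let $\psi$ be the increasing affine map taking $J$ onto $I$, and let $\phi(s):=2\psi(s)-s$. Then $\phi$ has slope $\ell>0$, the interval $\phi(J)$ is $3\eps$-close to $r-\delta$, and
\begin{equation}\label{eq:length}
|s-\phi(s)-2\delta|<4\eps\qquad\text{for }s\in J .
\end{equation}
Consider the probability measure $\mu_1:=M^{-1}\mm|_{T_J}$ and the closed relation
\[
G:=\{(x,y)\in T\times T:\ x\preceq y,\ u(x)=\phi(u(y))\}.
\]

\textbf{Step 1.} \emph{$\mu_1$ is coupled along $G$ to a measure $\mu_0\le\mm/(\ell b^{N-1}M)$.}

Let $A\subset T$ be compact, and cut $J$ into $n$ equal intervals $J_i$. Applying \eqref{eq:beta} to the star-shaped set $S_i:=(A\cap u^{-1}(\bar J_i))^{\downarrow}$ and the intervals $\phi(J_i)$ and $J_i$, we get
\[
\mm\big(S_i\cap u^{-1}(\phi(J_i))\big)\ge\ell b^{N-1}\,\mm\big(A\cap u^{-1}(J_i)\big).
\]
The sets on the left are pairwise disjoint and lie in the compact set
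\[
\big\{x:\ x\preceq y\text{ and }|u(x)-\phi(u(y))|\le\ell|J|/n\text{ for some }y\in A\big\},
\]
which decreases to $G^{-1}(A)$ as $n\to\infty$. Summing over $i$ and passing to the limit yields $\mm(G^{-1}(A))\ge\ell b^{N-1}M\,\mu_1(A)$. Theorem~\ref{th:marriage}, with $Y=T$, now provides $\mu_0$ and the coupling.

\medskip
\textbf{Step 2.} \emph{Every optimal coupling of $\mu_0$ and $\mu_1$ is concentrated on $G$.}

The cost
\[
c(x,y):=\Big[\di(x,y)^2-\big(u(y)-u(x)\big)^2\Big]+\frac1\ell\Big[u(x)-\phi(u(y))\Big]^2
\]
is a sum of two non-negative terms. On expanding, the products $u(x)u(y)$ cancel, so $c-\di^2$ is a function of $x$ plus a function of $y$. Hence $c$ and $\di^2$ have the same optimal couplings. The coupling of Step~1 has zero $c$-cost, so every optimal coupling is concentrated on $\{c=0\}\cap(T\times T_J)$. This set is contained in $G$, because $\phi(s)<s$ on $J$.

\medskip
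\textbf{Step 3.} \emph{Conclusion.}

If $(x,y)\in G$ with $y\in T_J$ and $z$ is a midpoint of $x$ and $y$, then $u(z)=\frac12(u(x)+u(y))=\psi(u(y))$ since $u$ is $1$-Lipschitz. Thus $z\preceq y$ and $z\in T_I$. By Step~2, the measure $\mu_{1/2}$ given by $\CD^{\star}(K,N)$ is therefore concentrated on $T_I$. From \eqref{eq:CD} and \eqref{eq:length},
\[
\mm(T_I)^{\frac1N}\ge\sigma_\eps\Big(1+(\ell b^{N-1})^{\frac1N}\Big)M^{\frac1N},\qquad\sigma_\eps:=\inf_{|\theta-2\delta|<4\eps}\sigma^{(1/2)}(\theta).
\]
Equivalently,
\[
a_T(I)\ge\frac{2\sigma_\eps^N}{1+\ell}\Big(1+(\ell b^{N-1})^{\frac1N}\Big)^Na_T(J).
\]
As $\eps\downarrow0$ we have $\ell\to b$, so by \eqref{eq:sigma} the coefficient tends, uniformly in $T$, $I$ and $J$, to
\[
\frac{2(1+b)^{N-1}}{(2\cs_{K/N}(\delta))^N}=\left(\frac{1+b}{2\,\cs_{K/N}(\delta)^{N/(N-1)}}\right)^{N-1}.
\]
It remains to let $b\uparrow\beta(r-\delta,r+\delta)$.
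\end{proof}

\begin{proof}[Proof of Theorem \ref{th:BG}]
\textbf{Step 1.} \emph{For $0<r<R<D_{K,N}$,}
\begin{equation}\label{eq:sharp}
\beta(r,R)^{N-1}\ge h_{K,N}(r)/h_{K,N}(R).
\end{equation}
Fix $k<K/(N-1)$ and let $\delta:=(R-r)/n$. For large $n$,
\[
\cs_{K/N}(\delta)^{\frac N{N-1}}=1-\frac{K\delta^2}{2(N-1)}+O(\delta^4)\le\cs_k(\delta).
\]
Choose $t_0\in(0,\delta]$ so that the grid $t_j:=t_0+j\delta$ contains $r=t_i$ and $R=t_{i+n}$. Put $\beta_j:=\beta(t_{j-1},t_j)$ and $s_j:=\sn_k(j\delta)$, and note that $s_j>0$ for $1\le j\le i+n$. Lemmas~\ref{lem:basic} and~\ref{lem:mid}, and the addition formula for $\sn_k$, give for $j\ge1$
\[
2\cs_k(\delta)\,\beta_{j+1}\ge1+\beta_j\beta_{j+1},\qquad 2\cs_k(\delta)\,s_j=s_{j-1}+s_{j+1}.
\]
We claim that $\beta_j\ge s_{j-1}/s_j$ for $1\le j\le i+n$. This is clear for $j=1$, as $s_0=0$. If it holds for some $j<i+n$, then either $\beta_{j+1}=\infty$ or
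\[
\frac1{\beta_{j+1}}\le2\cs_k(\delta)-\beta_j\le2\cs_k(\delta)-\frac{s_{j-1}}{s_j}=\frac{s_{j+1}}{s_j},
\]
and the claim follows by induction. Consequently
\[
\beta(r,R)\ge\prod_{j=i+1}^{i+n}\beta_j\ge\frac{s_i}{s_{i+n}}=\frac{\sn_k(r-t_0)}{\sn_k(R-t_0)}.
\]
Letting $n\to\infty$ and then $k\uparrow K/(N-1)$ proves \eqref{eq:sharp}.

\medskip
\textbf{Step 2.} \emph{The density of $u_\sharp\mm$.}

Take for $T$ a large closed ball. Since $\beta>0$, using \eqref{eq:beta} with $I$ held fixed shows that $u_\sharp\mm(J)\le C|J|$ for all $J$ close to any given $R>0$. Hence $u_\sharp\mm=w\,\mathcal L^1$ on $(0,\infty)$, where
\[
w(r):=\limsup_{\eps\downarrow0}\frac{u_\sharp\mm([r,r+\eps))}{\eps}<\infty .
\]
Taking $I=[r,r+\eps)$ and $J=[R,R+\eps)$ in \eqref{eq:beta} gives
\begin{equation}\label{eq:w}
w(r)\ge b^{N-1}w(R)\qquad\text{whenever }0<r<R\text{ and }0\le b<\beta(r,R).
\end{equation}
By \eqref{eq:sharp}, the function $g:=w/h_{K,N}$ is non-increasing on $(0,D_{K,N})$. This finishes the proof if $K\le0$. If $K>0$, it follows that $w(r)\to0$ as $r\uparrow D_{K,N}$. Then \eqref{eq:w} and the first bound in \eqref{eq:basic} force $w(R)=0$ for every $R\ge D_{K,N}$, and we extend $g$ by zero to $[D_{K,N},\infty)$.
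\end{proof}

\end{document}
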